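# Sharper bounds for ζ(s) and 1/ζ(s) in the critical strip under the Riemann Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Riemann Hypothesis, we prove that for $t\ge e^8$ and $1/2<\sigma<1$,
$$\Big|\frac{\zeta'}{\zeta}(\sigma+it)\Big|\le \frac{\sigma}{1-\sigma}(\log t)^{1-2\sigma}\,\Big|\log t+\frac{\zeta'}{\zeta}(\sigma+it)\Big|.$$
For every fixed $\sigma\in(1/2,1)$, this lowers the best known leading constants in the bounds for $\log|\zeta|$, $\log|1/\zeta|$ and $\zeta'/\zeta$. We also obtain explicit two-sided bounds for $\log|\zeta(s)|$ that are uniform up to the critical line, and we improve the best known second-order terms on the lines $\sigma=1/2$ and $\sigma=1$.

## 1. Introduction

The Riemann Hypothesis (RH) is assumed throughout. We write
$$s=\sigma+it,\qquad \beta=\sigma-\tfrac12,\qquad L=\log t,\qquad \ell=\log\log t,$$
and $\gamma$ denotes Euler's constant.

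### 1.1 Previous results

Simonič [Si, Theorem 1] gave explicit upper and lower bounds for $\log|\zeta(s)|$ for $1/2<\sigma\le 3/2$ and $2\exp(e^2)\le t\le T$. For $T\ge\frac23\exp(e^{10})$ they give
$$\log|\zeta(s)|\le \frac{8.45\log 2T}{\log\log 2T},\qquad 
\log\frac1{|\zeta(s)|}\le \frac{\log 2T}{\log\log 2T}\Big(1.756\log\Big(1+\frac{37.345}{\beta\log\log T}\Big)+2.51\Big).$$
For large $t$, the strongest results known to us are the following.

**Fixed $\sigma\in(1/2,1)$.** Carneiro and Chandee [CC] proved, with the constant as corrected in [PS], that
$$\big|\log|\zeta(s)|\big|\le (C_\sigma+o(1))\frac{L^{2-2\sigma}}{2\ell},\qquad C_\sigma=1+\frac{2\sigma-1}{\sigma(1-\sigma)}.$$
Carneiro, Chirre and Milinovich [CCM] proved $|\Re\,\zeta'/\zeta(s)|\le (C_\sigma+o(1))L^{2-2\sigma}$. Chirre, Hagen and Simonič [CHS], improving on [CG], proved $|\zeta'/\zeta(s)|\le(A_\sigma+o(1))L^{2-2\sigma}$, where
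$$A_\sigma=\frac{1-e^{-q}}{q(1-\sigma)}+2.079,\qquad q=\frac{3(1-\sigma)}{2(2\sigma-1)}.$$

**The critical line.** The known bounds have the form
$$\log|\zeta(\tfrac12+it)|\le\frac{\log2}{2}\frac L\ell+c\,\frac L{\ell^2}.\tag{1}$$
The leading constant is due to Chandee and Soundararajan [CS]. Carneiro and Milinovich [CM] obtained $c=\frac12\log2+\log^22+o(1)=0.827\ldots+o(1)$. Palojärvi and Simonič [PS] obtained the explicit value $c=1.455$ for $\ell\ge19$. Chandee [Ch] proved the explicit bound $\frac38L/\ell+\frac{23}{25}L/\ell^2$ for $\ell\ge10$.

**Near the critical line.** Put $Q=-\log(1-L^{1-2\sigma})$. For $0<\beta\le a/\ell$ with $a$ bounded, [PS] gives, up to smaller terms,
$$\log\frac1{|\zeta(s)|}\le \frac{QL}{2\ell}+(2Q+4+4a)\frac L{\ell^2}.\tag{2}$$

**The line $\sigma=1$.** Lamzouri, Li and Soundararajan [LLS] proved
$$|\zeta(1+it)|\le 2e^\gamma(\ell-d+O(1/\ell)),\qquad \frac1{|\zeta(1+it)|}\le\frac{12e^\gamma}{\pi^2}(\ell-d+O(1/\ell))\tag{3}$$
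with $d=\log 2-\frac12=0.193\ldots$. Chirre and Molero [ChM] recently refined the $O(1/\ell)$ terms. The results of [CHS, ChM] also give $|\zeta'/\zeta(1+it)|\le2\ell-0.4989+o(1)$.

### 1.2 New results

**Theorem 1.** *Let $t\ge e^8$ and $1/2<\sigma<1$, and put $r=\frac{\sigma}{1-\sigma}L^{1-2\sigma}$. Then*
$$\Big|\frac{\zeta'}\zeta(s)\Big|\le r\,\Big|L+\frac{\zeta'}\zeta(s)\Big|.$$
*In particular, $|\zeta'/\zeta(s)|\le Lr/(1-r)$ if $r<1$.*

For $\lambda>0$ put
$$B^+(\lambda)=\frac L\lambda\log(1+e^{-\lambda\beta}),\qquad B^-(\lambda)=\frac L\lambda\log\frac1{1-e^{-\lambda\beta}}.$$

**Theorem 2.** *Let $\sigma>1/2$.*

*(a) If $t\ge e^8$, then*
$$\log|\zeta(s)|\le B^+(\ell-1)+1,\qquad |\log\zeta(s)|\le B^-(\ell-1)+1.$$

*(b) If $t\ge\exp(e^{10})$, then*
$$\log|\zeta(s)|\le B^+(2\ell-4)+\frac{8L}{(\ell-2)^4},\qquad |\log\zeta(s)|\le B^-(2\ell-4)+\frac{8L}{(\ell-2)^4}.$$

*The bounds for $\log|\zeta(s)|$ also hold at $\sigma=1/2$.*

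Since $\log|1/\zeta|\le|\log\zeta|$, these are two-sided bounds for $\log|\zeta|$.

**Theorem 3.** *For fixed $\sigma\in(1/2,1)$ and $t\to\infty$,*
$$\Big|\frac{\zeta'}\zeta(s)\Big|\le\Big(\frac\sigma{1-\sigma}+o(1)\Big)L^{2-2\sigma},\qquad |\log\zeta(s)|\le\Big(\frac\sigma{1-\sigma}+O_\sigma\Big(\frac1\ell\Big)\Big)\frac{L^{2-2\sigma}}{2\ell}.$$

**Theorem 4.** *As $t\to\infty$, both bounds in (3) hold with $d=1/2$, and*
$$|\zeta'/\zeta(1+it)|\le2\ell-1-\gamma+O(L^{-1/2}).$$

### 1.3 Comparison

Theorem 3 improves the leading constants for every $\sigma\in(1/2,1)$. Indeed
$$C_\sigma-\frac\sigma{1-\sigma}=\frac{2\sigma-1}\sigma>0,$$
and the inequality $(1-e^{-q})/q\ge1/(1+q)$ gives $A_\sigma>\frac{\sigma}{1-\sigma}+1$.

Theorem 2(b) gives (1) for $\ell\ge10$ with
$$c=\frac{\ell\log2}{\ell-2}+\frac{8\ell^2}{(\ell-2)^4}.$$
This is less than $1.07$, so it improves Chandee's bound throughout its range. It is less than $0.81$ for $\ell\ge19$, and it tends to $\log 2$.

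By concavity, $1-e^{-(2\ell-4)\beta}\ge(1-2/\ell)(1-L^{-2\beta})$. Hence Theorem 2(b) also replaces $2Q+4+4a$ in (2) by $(1+O(1/\ell))(Q+1)$.

| Quantity | Previous | Here |
|---|---|---|
| Coefficient of $L^{1/2}/\ell$ for $\pm\log\lvert\zeta(\frac34+it)\rvert$ | $11/6$ | $3/2$ |
| Coefficient of $L^{1/2}$ for $\lvert\zeta'/\zeta(\frac34+it)\rvert$ | $4.89\ldots$ | $3$ |
| $c$ in (1), as $t\to\infty$ | $0.827\ldots$ | $0.693\ldots$ |
| $c$ in (1), for all $\ell\ge19$ | $1.455$ | $0.81$ |
| $d$ in (3) (larger is better) | $0.193\ldots$ | $0.5$ |
| Constant term for $\lvert\zeta'/\zeta(1+it)\rvert$ | $-0.4989$ | $-1.577\ldots$ |

Theorem 2(a) is stronger than [Si, Theorem 1] on the whole range of that theorem. The bounds there increase with $T$. At $T=t$, with $u=\log\log(3t/2)$, they exceed
$$\frac{5e^u}{u}+15\qquad\text{and}\qquad\frac{e^u}{u-1}\log\Big(1+\frac{37}{\beta u}\Big)+15$$
for $\log|\zeta|$ and $\log|1/\zeta|$ respectively. The claim follows from $L/(\ell-1)\le e^u/(u-1)$ and $-\log(1-e^{-x})\le\log(1+1/x)$.

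We do not improve the orders of magnitude, nor the leading constants on the lines $\sigma=1/2$ and $\sigma=1$.

### 1.4 Method

Fix $t\ge e^8$, and hence $L\ge 8$. Put
$$D=-\frac{\zeta'}{\zeta},\qquad w=\frac{D}{L-D},\qquad U=2\ell .$$
RH implies $|w|\le1$ up to the critical line at heights near $t$. This is the classical Borel–Carathéodory device. The additional observation is that $w=\sum_{j\ge1}(D/L)^j$ is a Dirichlet series with nonnegative coefficients.

We combine these two facts in one contour integral, using the kernel
$$K_\beta(z)=\frac1{(z^2-\beta^2)(z+\frac12)^2}.$$
This choice is suggested by the usual duality for Nevanlinna–Pick problems. The function $e^{-Uz}(\frac12+z)/(\frac12-z)$ is unimodular on the imaginary axis, and its product with $e^{Uz}K_\beta(z)$ has constant sign there.

As in [CM], we pass to $\log\zeta$ by integrating:
$$\log\zeta(s)=\int_\sigma^\infty D(\alpha+it)\,d\alpha.\tag{4}$$

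## 2. Lemmas

The first lemma is closely related to the positivity of Suzuki's screw function [Su].

**Lemma 5.** *For all $v\ge0$,*
$$F(v):=\sum_{n\le e^v}\frac{\Lambda(n)}{\sqrt n}(v-\log n)\le4e^{v/2}-2v-4=\int_0^ve^{u/2}(v-u)\,du.$$

*Proof.* For $v\le\log2$ the sum vanishes and the claim is clear.

For $v>0$ we have $F(v)=\frac1{2\pi i}\int_{(1)}D(\frac12+z)e^{vz}z^{-2}\,dz$. Moving the contour to the left gives the standard explicit formula
$$F(v)=4e^{v/2}+vD(\tfrac12)+D'(\tfrac12)+\sum_\rho\frac{\cos(v\Im\rho)}{(\Im\rho)^2}-\sum_{j\ge1}\frac{e^{-(2j+1/2)v}}{(2j+\frac12)^2},$$
where $\rho$ runs over the nontrivial zeros. Both series converge uniformly for $v\ge0$, so the formula also holds at $v=0$. Subtracting that case, we get
$$F(v)=4e^{v/2}-4+vD(\tfrac12)-\sum_\rho\frac{1-\cos(v\Im\rho)}{(\Im\rho)^2}+\sum_{j\ge1}\frac{1-e^{-(2j+1/2)v}}{(2j+\frac12)^2}.$$

The sum over $\rho$ is nonnegative. By convexity, the sum over $j$ is at most $\int_{1/2}^\infty(2x+\frac12)^{-2}dx=\frac13$. The functional equation gives
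$$D(\tfrac12)=-\tfrac12\big(\gamma+\tfrac\pi2+\log8\pi\big)<-2.6.$$
Since $0.6v>\frac13$ for $v\ge\log2$, the lemma follows. ∎

Taking Laplace transforms in Lemma 5 gives the familiar bound $D(\sigma)\le1/(\sigma-1)$ for $\sigma>1$. In particular $D(3/2)\le2$. Hence, for $\Re z\ge3/2$,
$$|w(z)|\le\frac2{L-2},\qquad w(z)=\sum_{j\ge1}\frac{D(z)^j}{L^j}=\sum_{n\ge2}\frac{c(n)}{n^z},\qquad c(n)\ge0,\tag{5}$$
and the series converge absolutely.

**Lemma 6.** *The function $w$ is holomorphic and satisfies $|w|\le1$ on the closed rectangle $\frac12\le\Re z\le\frac32$, $|\Im z-t|\le t/2$.*

*Proof.* Let $z$ lie in the rectangle, with $\zeta(z)\neq0$. The partial fraction formula [MV, Corollary 10.14] gives
$$\Re D(z)=\Re\frac1{z-1}-\frac{\log\pi}2+\frac12\Re\frac{\Gamma'}\Gamma\Big(\frac z2+1\Big)-\sum_\rho\Re\frac1{z-\rho}.$$
By RH the last sum is nonnegative. In Binet's formula
$$\frac{\Gamma'}{\Gamma}(x)=\log x-\int_0^\infty\Big(\frac1{1-e^{-u}}-\frac1u\Big)e^{-xu}\,du\qquad(\Re x>0),$$
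the bracket lies in $(0,1)$. So $\Re\,\Gamma'/\Gamma(x)\le\log|x|+1/\Re x$. Since $|z+2|\le2t$, we obtain
$$2\Re D(z)\le\frac4t-\log\pi+L+\frac45<L.$$
Thus $|D(z)|<|L-D(z)|$. At a zero of $\zeta$, the function $D$ has a pole, so $w$ has a removable singularity with value $-1$. ∎

In what follows, $*$ denotes additive convolution of functions or measures supported on $[0,\infty)$. Put $h(v)=v$, and for $0<\beta<1$ define
$$k_0=h*(ve^{-v/2}),\qquad k_\beta=k_0+k_0*(\beta\sinh\beta v).\tag{6}$$
These functions are nonnegative and vanish for $v\le0$. The Laplace transform of $\beta\sinh\beta v$ is $\beta^2/(z^2-\beta^2)$, so that of $k_\beta$ is $K_\beta$.

**Lemma 7.** *For $1/2<\sigma<3/2$,*
$$\Big|\frac{L^{2\beta}}{2\beta\sigma^2}\,w(s)-\sum_n\frac{c(n)}{n^{1/2+it}}\,k_\beta(U-\log n)\Big|\le\frac1{\beta\sigma}+\frac{L^2}{t^3}.$$

*Proof.* By (5) and Laplace inversion, the sum equals
$$\frac1{2\pi i}\int_{(1)}w(\tfrac12+it+z)\,e^{Uz}K_\beta(z)\,dz.$$
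Replace the part with $|\Im z|\le t/2$ by the other three sides of the rectangle $0\le\Re z\le1$, $|\Im z|\le t/2$. By Lemma 6, the only pole crossed is at $z=\beta$, with residue $w(s)L^{2\beta}/(2\beta\sigma^2)$.

By (5) and Lemma 6, $|w|\le1$ on the new contour. The part on the imaginary axis therefore contributes at most
$$\frac1{2\pi}\int_{-\infty}^\infty\frac{dy}{(y^2+\beta^2)(y^2+\frac14)}=\frac1{\beta\sigma}.$$
On the rest of the contour, $|e^{Uz}|\le L^2$ and $|K_\beta(z)|\le|\Im z|^{-4}$. That part contributes at most
$$\frac{L^2}\pi\Big(\frac8{3t^3}+\frac{16}{t^4}\Big)\le \frac{L^2}{t^3}.\qquad∎$$

To bound the sum in Lemma 7, introduce the measures
$$\mu=\sum_n\frac{\Lambda(n)}{\sqrt n}\delta_{\log n},\qquad \nu=e^{u/2}\mathbf 1_{u\ge0}\,du,\qquad \kappa=\sum_n\frac{c(n)}{\sqrt n}\delta_{\log n}=\sum_{j\ge1}L^{-j}\mu^{*j}.$$
Lemma 5 says that $\mu*h\le\nu*h$ pointwise. Convolution with a positive measure preserves such an inequality. By (6), each $k_\beta$ is the convolution of $h$ with a positive measure. Replacing one factor $\mu$ by $\nu$ at a time, we get
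$$\mu^{*j}*k_\beta\le\nu^{*j}*k_\beta\qquad(j\ge1,\ 0\le\beta<1).\tag{7}$$
The measure $\nu^{*j}$ has density $e^{u/2}u^{j-1}/(j-1)!$. Summing over $j$ gives
$$(\kappa*k_\beta)(v)\le\frac1L\int_0^ve^{u/2+u/L}\,k_\beta(v-u)\,du.\tag{8}$$

**Lemma 8.** *For $1/2<\sigma<1$,*
$$(\kappa*k_\beta)(U)\le\frac1{\sigma(1-\sigma)}-\frac1L.$$

*Proof.* Inverting the Laplace transform $\big((z-\frac12)z^2(z+\frac12)^2\big)^{-1}$ gives
$$(\nu*k_0)(v)=4e^{v/2}-8v+16-(4v+20)e^{-v/2}.$$
For $v\ge0$ we have
$$(17-4v)e^{v/2}=\sum_{j\ge0}(17-8j)\frac{(v/2)^j}{j!}\le17+4v+\Big(\frac v2+\frac{v^2}8-\frac{7v^3}{48}\Big)\le 4v+20,$$
because the bracket is less than $3$ for $v\le3$ and negative for $v\ge3$. Hence
$$(\nu*k_0)(v)\le4e^{v/2}-4v-1.$$

Now let $0\le v\le U$, so that $e^{v/2}\le L$. By (8) and the inequality $e^x(1-x)\le1$,
$$L(\kappa*k_0)(v)\le e^{v/L}\big(4e^{v/2}-4v-1\big)\le e^{v/L}\Big(4e^{v/2}\Big(1-\frac vL\Big)-1\Big)\le4e^{v/2}-1.$$
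Using (6) and $e^{U/2}=L$, we conclude that
$$(\kappa*k_\beta)(U)\le4-\frac1L+4\int_0^\infty e^{-v/2}\beta\sinh\beta v\,dv=\frac1{\frac14-\beta^2}-\frac1L.$$
Finally, $\frac14-\beta^2=\sigma(1-\sigma)$. ∎

## 3. Proof of Theorem 1

The sum in Lemma 7 has modulus at most $(\kappa*k_\beta)(U)$. Since $L^2/t^3\le1/L$, Lemmas 7 and 8 give
$$\frac{L^{2\beta}}{2\beta\sigma^2}|w(s)|\le\frac1{\sigma(1-\sigma)}+\frac1{\beta\sigma}=\frac1{2\beta\sigma(1-\sigma)}.$$
This says $|w(s)|\le r$, which is the first assertion. The second follows from the triangle inequality. ∎

## 4. Proofs of Theorems 2 and 3

### 4.1 Two preliminary estimates

Put $f_\pm(x)=1/(e^x\pm1)$. We have $D=Lw/(1+w)$, and $\Re\frac1{1+w}\ge\frac1{1+|w|}$ when $|w|<1$. Therefore, for $x>0$,
$$|w|\le e^{-x}\quad\Longrightarrow\quad \Re D\le Lf_+(x)\ \text{ and }\ |D|\le Lf_-(x).\tag{9}$$
Note also that $B^\pm(\lambda)=L\int_\beta^\infty f_\pm(\lambda b)\,db$.

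We next need a bound that stays finite at $\sigma=1$. For $1/2<\sigma<3/2$ put
$$W(v)=2\beta\sigma^2e^{-\beta v}k_\beta(v).$$
Its Laplace transform is $\frac1z\cdot\frac{2\beta}{z+2\beta}\big(\frac\sigma{z+\sigma}\big)^2$. Thus $W$ is the distribution function of a sum of three independent exponential variables with rates $2\sigma-1,\sigma,\sigma$. In particular,
$$0\le W\le1,\qquad\text{and}\qquad 1-W(v)\le(1+v+\tfrac12v^2)e^{-v}\quad\text{if }\sigma\ge1,\ v\ge0.\tag{10}$$

Multiply Lemma 7 by $2\beta\sigma^2L^{1-2\beta}$ and use $4.5L^3\le t^2$. This gives
$$\Big|Lw(s)-L\sum_n\frac{c(n)}{n^s}W(U-\log n)\Big|\le2\sigma L^{2-2\sigma}+\frac1t.\tag{11}$$
By (8) and $W\le1$, it follows that
$$L|w(s)|\le2\sigma L^{2-2\sigma}+e^{U/L}\int_0^Ue^{(1-\sigma)u}\,du+\frac1t\qquad(\tfrac12<\sigma<\tfrac32).\tag{12}$$

To the right of $3/2$ we use the trivial bound
$$\int_{3/2}^\infty|D(\alpha+it)|\,d\alpha\le\log\zeta(\tfrac32)<1.\tag{13}$$

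### 4.2 Proof of Theorem 2(a)

Put $A=\log(L/2-1)$ and $\varepsilon=4A/t^2$. Since $L\ge8$, we have $A\ge\ell+\log\frac38>\ell-0.99$. Also $\varepsilon<0.01$.

Consider
$$w(\tfrac12+it+z)\exp\big(Az-\varepsilon z(1-z)\big)$$
on the rectangle $0\le\Re z\le1$, $|\Im z|\le t/2$. There $\Re\big(z(1-z)\big)\ge(\Im z)^2$. By (5) and Lemma 6, the function has modulus at most $1$ on all four sides. The maximum principle gives
$$|w(\tfrac12+b+it)|\le e^{-(A-\varepsilon)b}\le e^{-(\ell-1)b}\qquad(0\le b\le1).$$
Part (a) now follows from (4), (9) and (13). ∎

### 4.3 Proof of Theorem 2(b)

Put $m=\ell-2\ge8$. We split the integral (4) at $\alpha=0.85$.

**The range $1/2<\alpha\le0.85$.** Let $y=2\alpha-1\in(0,0.7]$. Theorem 1 gives
$$|w(\alpha+it)|\le e^{-my+g(y)},\qquad g(y)=\log\frac{1+y}{1-y}-2y=\frac{2y^3}3+\frac{2y^5}5+\cdots.$$
The quotient $g(y)/y^3$ is increasing, and $g(0.7)=0.3346\ldots$. Hence
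$$g(y)\le0.976y^3\le0.48y\le0.06\,my.$$
Since $|f_\pm'(x)|\le\sum_{j\ge1}je^{-jx}$, the mean value theorem gives
$$f_\pm(my-g(y))\le f_\pm(my)+0.976\,y^3\sum_{j\ge1}je^{-0.94jmy}.$$
Insert this into (9) and integrate, with $d\alpha=dy/2$. The first term contributes at most $B^\pm(2m)$. The second contributes at most
$$\frac L2\cdot\frac{0.976\cdot6\,\zeta(3)}{(0.94m)^4}<\frac{4.6L}{m^4}.\tag{14}$$

**The range $\alpha\ge0.85$.** Put $x=0.3\ell\ge3$. We have $U\ge20$ and $e^{U/L}\le1.001$. For $0.85\le\alpha<3/2$, (12) gives
$$|w(\alpha+it)|\le10e^x/L\le10e^{-7}<0.01,$$
so $|D|\le L|w|/0.99$ there.

We integrate the terms of (12). First,
$$\int_{0.85}^\infty2\alpha L^{2-2\alpha}\,d\alpha=\Big(\frac{1.7}U+\frac2{U^2}\Big)e^x\le0.09e^x.$$
Second,
$$\int_{0.85}^{3/2}\!\int_0^Ue^{(1-\alpha)u}\,du\,d\alpha=\int_0^x\frac{e^v-1}v\,dv+\int_0^\ell\frac{1-e^{-v}}v\,dv\le\frac{e^x+x-1}2+1+\log\ell\le0.72e^x.$$
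Here we used $\sum_{j\ge1}\frac{x^j}{j\cdot j!}\le x+\frac12(e^x-1-x)$. The last inequality holds at $\ell=10$, and it persists because $(x-1)e^{-x}$ and $(1+\log\ell)e^{-x}$ decrease for $\ell\ge10$.

Together with (13), these estimates give
$$\int_{0.85}^\infty|D(\alpha+it)|\,d\alpha\le\frac{(0.09+1.001\cdot0.72)e^x+1/t}{0.99}+1\le0.9e^x<\frac{3.4L}{m^4}.\tag{15}$$
The final step uses $m^4e^{-0.7(m+2)}\le8^4e^{-7}<3.74$ for $m\ge8$.

Adding (14) and (15) proves (b). If $\sigma\ge0.85$, only (15) is needed. In both parts of the theorem, the upper bound at $\sigma=1/2$ follows by continuity of $|\zeta|$. ∎

### 4.4 Proof of Theorem 3

The first bound follows from Theorem 1, since $r\to0$.

For the second, put $\sigma_1=(1+\sigma)/2$. For $\sigma\le\alpha\le\sigma_1$ and large $t$, Theorem 1 gives
$$|D(\alpha+it)|\le\Big(\frac\sigma{1-\sigma}+O_\sigma\big(\alpha-\sigma+L^{1-2\sigma}\big)\Big)L^{2-2\alpha}.$$
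The integral of the right side over $[\sigma,\sigma_1]$ is at most
$$\Big(\frac\sigma{1-\sigma}+O_\sigma\Big(\frac1\ell\Big)\Big)\frac{L^{2-2\sigma}}{2\ell}.$$
For $\sigma_1\le\alpha<3/2$, (12) gives $w(\alpha+it)\ll_\sigma L^{-\sigma}$, and hence $D(\alpha+it)\ll_\sigma L^{1-\sigma}$. This range and (13) are absorbed in the error term. ∎

## 5. Proof of Theorem 4

Let $1<\sigma<3/2$ and let $t$ be large. All implied constants in this section are absolute. Write $W_n=W(U-\log n)$.

**An approximate formula for $D$.** By (12), $w(s)\ll\ell/L$, so $D(s)=Lw(s)+O(\ell^2/L)$. By (7), the terms with $j\ge2$ in (5) contribute at most
$$\int_0^U(e^{u/L}-1)\,du\ll\ell^2/L$$
to $L\sum_n c(n)n^{-\sigma}W_n$. Thus (11) becomes
$$\Big|D(s)-\sum_n\frac{\Lambda(n)W_n}{n^s}\Big|\le2\sigma L^{2-2\sigma}+O(\ell^2/L).\tag{16}$$

By Laplace inversion,
$$\sum_n\frac{\Lambda(n)W_n}{n^\sigma}=\frac{2\beta\sigma^2L^{-2\beta}}{2\pi i}\int_{(1)}D(\tfrac12+z)e^{Uz}K_\beta(z)\,dz.$$
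Move the line to $\Re z=1/4$. This is permitted because RH gives $D(\frac12+z)\ll\log(|\Im z|+2)$ for $\Re z\ge1/4$, away from the pole. We cross simple poles at $z=\beta$ and $z=1/2$, and obtain
$$\sum_n\frac{\Lambda(n)W_n}{n^\sigma}=D(\sigma)-\frac{\sigma(2\sigma-1)}{\sigma-1}L^{2-2\sigma}+O(L^{-1/2}).\tag{17}$$
Combining (16) and (17),
$$|D(s)|\le M(\sigma)+O(L^{-1/2}),\qquad M(\sigma):=D(\sigma)-\frac\sigma{\sigma-1}L^{2-2\sigma}.\tag{18}$$
Since $D(\sigma)=\frac1{\sigma-1}-\gamma+O(\sigma-1)$, we have $M(\sigma)\to U-1-\gamma$ as $\sigma\downarrow1$. This proves the bound for $\zeta'/\zeta(1+it)$.

**The bound for $\zeta(1+it)$.** Using $\int_\eta^\infty e^{-v}\,dv/v=-\gamma-\log\eta+o(1)$ as $\eta\downarrow0$, we find
$$\int_1^\infty M(\sigma)\,d\sigma=\lim_{\eta\downarrow0}\Big(\log\zeta(1+\eta)-\int_\eta^\infty\Big(1+\frac1v\Big)e^{-Uv}\,dv\Big)=\gamma+\log U-\frac1U.$$
For $\sigma\ge3/2$ we use $|D(s)|\le D(\sigma)$, noting that $\int_{3/2}^\infty(D(\sigma)-M(\sigma))\,d\sigma\ll1/L$. Then (4) and (18) give
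$$\log|\zeta(1+it)|\le\gamma+\log U-\frac1U+O(L^{-1/2}).$$
Since $Ue^{-1/U}=2\ell-1+O(1/\ell)$, the first bound in (3) holds with $d=1/2$.

**The bound for $1/\zeta(1+it)$.** As in Littlewood's argument and [LLS], we group the powers of each prime. For $1<\sigma<3/2$, (16) and (17) give
$$-\Re D(s)\le M(\sigma)-\sum_n\frac{\Lambda(n)W_n}{n^\sigma}\big(1+\cos(t\log n)\big)+O(L^{-1/2}).$$
The summands are nonnegative, so we may keep only those with $n\le L$. For these, (10) gives $W_n=1+O(\ell^2/L)$. Replacing $W_n$ by $1$ therefore costs $O(\ell^3/L)$. Including the remaining powers of the primes $p\le L$ costs $O(L^{-1/2})$.

For each prime $p$,
$$\sum_{j\ge1}\frac{1+\cos(jt\log p)}{p^{j\sigma}}\ge\frac1{p^\sigma-1}-\frac1{p^\sigma+1}=\frac2{p^{2\sigma}-1}.$$
Multiplying by $\log p$ and summing over $p\le L$, we obtain
$$-\Re D(s)\le M(\sigma)-2D(2\sigma)+O(L^{-1/2}).$$
For $\sigma\ge3/2$, the same inequality for each prime gives $-\Re D(s)\le D(\sigma)-2D(2\sigma)$ directly.

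Since $\int_1^\infty2D(2\sigma)\,d\sigma=\log\zeta(2)$, integration yields
$$\log\frac1{|\zeta(1+it)|}\le\gamma+\log U-\frac1U-\log\frac{\pi^2}6+O(L^{-1/2}).$$
This is the second bound in (3) with $d=1/2$. ∎
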